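# Conditional inference in *cis*-Mendelian randomization: sharp conditions on the size of the reference panel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drug targets are often assessed by Mendelian randomization with variants from one gene region (*cis*-MR). Patel, Gill, Newcombe and Burgess showed that the Anderson–Rubin, Lagrange multiplier and conditional likelihood ratio tests keep their usual null limits when leading principal components of the variants serve as instruments. Their theorem assumes known sampling covariances and a fixed number of strong factors. In applications, the variant correlations come from a small reference panel. We determine how large this panel must be.

Let $m$ be the panel size and $r$ the number of components, and let $d=r+\sum_{j>r}\lambda_j/\lambda_r$, where the $\lambda_j$ are the eigenvalues of the correlation matrix. Suppose that a fourth-moment condition holds and that the standardised variants share a standard error within each study. For $2\le r\le m/2$, the conditional likelihood ratio test controls asymptotic size uniformly if and only if $d+r^{3/2}=o(m)$. The Lagrange multiplier test does so if and only if $d=o(m)$. No factor model or eigenvalue gap is needed, and the number of variants and their strength are unrestricted. With unequal standard errors of bounded ratio, $d=o(m^{1/2})$ suffices for all three tests, and this rate cannot be improved for the Lagrange multiplier test. With equal standard errors, recalibration on held-out individuals removes the growth conditions.

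**Keywords:** *cis*-Mendelian randomization, reference panels, principal components, weak instruments

## 1 Introduction

A *cis*-Mendelian randomization (*cis*-MR) study uses variants near one gene as instruments for the effect of an exposure on an outcome. These variants are numerous and highly correlated, and their effects on the exposure can be small. Patel et al. (2020) proposed to replace them by a few estimated genetic factors, and then to apply the identification-robust tests of Anderson and Rubin (1949), Kleibergen (2005) and Moreira (2003). They call the resulting tests F-AR, F-LM and F-CLR.

Their Theorem 2 gives the null limits of these tests when the variants have a fixed number of strong factors. The number of variants, the sizes of both association studies, and the size of the reference panel must all grow at the same rate. Each variant–exposure association must have a prescribed order of magnitude. The covariance matrices of the association estimates are treated as known. An extension to estimated correlations is mentioned there but not developed.

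With known covariances and an independent panel, the tests are exact for any choice of loadings. The difficulty in practice is that one small panel both selects the factors and supplies their covariance matrix. These two uses have opposite effects. Selecting directions of large sample variance tends to overstate the variance, while inverting an estimated covariance matrix inflates the statistics.

Earlier work leaves the balance of these effects open. Kapetanios et al. (2016) study factor-based robust tests with individual-level data, and their finite-sample Anderson–Rubin results need no factor structure. Wang and Kang (2022) adapt the three tests to summary data. Frostig and Heller (2022) account for panel uncertainty in regression on a fixed number of variants. Wang et al. (2024) construct an asymptotically normal MR estimator from many correlated variants. In simulations, Gkatzionis et al. (2023) found factor-based methods fairly insensitive to a smaller panel. In contrast, Vsevolozhskaya et al. (2020) found that a test which decorrelates all variants needs a panel many times larger than their number.

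In this paper we give necessary and sufficient conditions for size control of the F-CLR and F-LM tests, with their usual critical values and a panel-estimated correlation matrix (Theorems 2 and 3). The conditions involve only the panel size $m$, the number of factors $r$, and an effective dimension $d\ge r$. They allow any $r=o(m^{2/3})$ and $d=o(m)$, whereas both quantities are bounded in Patel et al. (2020). Necessity holds even for variants whose marginal distributions are those of common genotypes. We also treat unequal standard errors (Theorem 1), and give a recalibrated test for panels that fail the conditions (Theorem 4).

The main step concerns the population variances of the estimated factors, after they are scaled to have unit variance in the panel. We show that these variances sum to at most $r+o_P(\sqrt r)$. Lee et al. (2010) describe the shrinkage of out-of-sample component scores in spiked models. Wahl (2018) bounds the same sum by a multiple of $r$ plus remainder terms. For testing, the leading constant must be one and the excess must be smaller than $\sqrt r$. We reach this accuracy by comparing determinants in the panel and in a randomly thinned copy of it.

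Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ is the Frobenius norm. We write $A\succeq B$ if $A-B$ is positive semidefinite. The letter $\xi$ denotes a standard normal vector, and $C$ is an absolute constant that may change between lines. All proofs are in the Supplementary Material.

## 2 Reference panel and summary data

Let $Z=(Z_1,\dots,Z_p)'$ be the variants, standardised to have mean zero and variance one in the population. Their correlation matrix $\rho=\mathbb E[ZZ']$ is unknown and may be singular. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_p$. The vectors of associations with the exposure and the outcome satisfy
$$\beta_Y=\theta\beta_X,\tag{1}$$
and we test $\mathcal H_0:\theta=\theta_0$ at a level $\alpha\in(0,1)$. The vector $\beta_X\in\mathbb R^p$ is unrestricted.

### 2.1 Two-sample summary data

Let $D_X$ and $D_Y$ be the diagonal matrices of reported standard errors.

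**Assumption 1 (summary data).** *Given the reference panel, the estimates $\hat\beta_X\sim N(\beta_X,D_X\rho D_X)$ and $\hat\beta_Y\sim N(\beta_Y,D_Y\rho D_Y)$ are independent, and (1) holds. The matrices $D_X$ and $D_Y$ are known and positive definite, with condition numbers at most $K$.*

The case $K=1$ means that $D_X=\sigma_XI$ and $D_Y=\sigma_YI$. It is the covariance structure that Patel et al. (2020, Supplementary Material) derive for weak associations in linear and logistic regression, written for standardised variants. More generally, if $D_Y$ is proportional to $D_X$, multiplying both vectors of estimates by $D_X^{-1}$ gives $K=1$.

### 2.2 Reference panel

The panel consists of independent copies $z_1,\dots,z_m$ of $Z$, and $\hat\rho=m^{-1}\sum_iz_iz_i'$.

**Assumption 2 (effective dimension and fourth moments).** *We have $\lambda_r>0$. With $\tilde Z=(\rho+\lambda_rI)^{-1/2}Z$, the numbers $d$ and $\kappa\ge1$ satisfy:*

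*(i) $r+\sum_{j>r}\lambda_j/\lambda_r\le d$;*

*(ii) $\mathbb E(v'\tilde Z)^4\le\kappa$ for all unit vectors $v$, and $\mathbb E\|\tilde Z\|^4\le\kappa d^2$.*

Ties such as $\lambda_r=\lambda_{r+1}$ are allowed. Part (i) gives $\mathbb E\|\tilde Z\|^2\le d$. Hence, by Minkowski's inequality, Part (ii) follows from the kurtosis bound
$$\mathbb E(v'Z)^4\le\kappa\,(v'\rho v)^2\quad\text{for all }v\in\mathbb R^p.\tag{2}$$
Part (ii) is weaker than (2) in a useful way. It permits large kurtosis in directions of small variance, such as the difference between two nearly identical variants.

### 2.3 Example: strong factors

In the factor model of Patel et al. (2020), $\lambda_r/p$ is bounded away from zero and the $\mathbb EZ_j^4$ are bounded. We may take $d=p/\lambda_r$, and $\|\tilde Z\|^2\le\|Z\|^2/\lambda_r$. Thus Assumption 2 holds with bounded $d$ and $\kappa$.

In their *CETP* application, ten components explain over 96 percent of the variation of 368 variants. Taking these figures as population values gives $d=10+15/\lambda_{10}$ in Part (i). The exposure study has 361,194 participants, while the European 1000 Genomes panel has about 500.

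## 3 Conditional inference with estimated correlations

### 3.1 The test statistics

Let the columns of $\hat\Lambda$ be $r$ orthonormal leading eigenvectors of $\hat\rho$, with ties broken by a fixed measurable rule. Define
$$\hat g=\hat\Lambda'(\hat\beta_Y-\theta_0\hat\beta_X),\qquad \hat G=-\hat\Lambda'\hat\beta_X,$$
$$\hat\Omega_X=\hat\Lambda'D_X\hat\rho D_X\hat\Lambda,\qquad\hat\Omega_Y=\hat\Lambda'D_Y\hat\rho D_Y\hat\Lambda,\qquad\hat\Omega=\hat\Omega_Y+\theta_0^2\hat\Omega_X,$$
$$\bar S=\hat\Omega^{-1/2}\hat g,\qquad\bar T=(\hat\Omega_X-\theta_0^2\hat\Omega_X\hat\Omega^{-1}\hat\Omega_X)^{-1/2}(\hat G-\theta_0\hat\Omega_X\hat\Omega^{-1}\hat g).$$
The inverses exist when $\hat\rho$ has rank at least $r$. Otherwise we set $\bar S=0$ and let $\bar T$ be a fixed unit vector, so that no test rejects.

With $\bar Q_S=\bar S'\bar S$, $\bar Q_{ST}=\bar S'\bar T$ and $\bar Q_T=\bar T'\bar T$, let
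$$\text{F-AR}=\bar Q_S,\qquad\text{F-LM}=\frac{\bar Q_{ST}^2}{\bar Q_T},\qquad\text{F-CLR}=\frac{\bar Q_S-\bar Q_T+\sqrt{(\bar Q_S-\bar Q_T)^2+4\bar Q_{ST}^2}}2 .$$
These are the statistics of Patel et al. (2020), with $\hat\rho$ in place of $\rho$. Each is compared with its usual critical value $c$. This is its conditional $1-\alpha$ quantile given $\bar T$, computed as if $\bar S$ were $N(0,I_r)$ and independent of $\bar T$.

The three tests have a common form (Andrews et al., 2007; Andrews, 2016). Let $t=\bar T/\|\bar T\|$. Each test rejects exactly when
$$\bar S'B\bar S>c,\qquad B=wI_r+(1-w)tt'.\tag{3}$$
Here $w=1$ for F-AR, $w=0$ for F-LM, and $w=c/(c+\bar Q_T)$ for F-CLR. The last case holds because F-CLR is the larger root of $x^2-(\bar Q_S-\bar Q_T)x-\bar Q_{ST}^2$, whose other root is nonpositive. In each case $w$ and $c$ are functions of $\bar T$, and $c$ is the $1-\alpha$ quantile of
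$$Q_w=\xi_1^2+w\sum_{j=2}^r\xi_j^2 .$$

### 3.2 Null distributions under unequal standard errors

**Theorem 1 (null distributions).**

*(i) Under Assumptions 1–2 and $\mathcal H_0$, the law of $(\bar S,\bar T)$ is within total variation distance*
$$8K^2\sqrt\kappa\;d/\sqrt m$$
*of the law of a pair $(\xi,T^\circ)$ in which $\xi\sim N(0,I_r)$ is independent of $T^\circ$. In particular, the rejection probability of each test differs from $\alpha$ by at most this amount.*

*(ii) Let $r/\sqrt m\to\tau\in(0,\infty)$. There are models satisfying Assumptions 1–2 and $\mathcal H_0$, with $d=2r$, $\kappa=3$ and $K=2$, in which the rejection probability of F-LM has limit inferior greater than $\alpha$.*

In the setting of Section 2.3, Part (i) gives the null distributions in Theorem 2 of Patel et al. (2020) as soon as $m\to\infty$. It needs no relation between $p$, $m$ and the study sizes, and no condition on $\beta_X$. Section B.1 extends the bound to the ordinary sample correlation matrix and to panels that overlap the association studies.

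### 3.3 Sharp conditions for size control

For the rest of Section 3 let $K=1$. Define
$$\Gamma=\hat\Lambda(\hat\Lambda'\hat\rho\hat\Lambda)^{-1/2},\qquad M=\Gamma'\rho\,\Gamma,$$
with $\Gamma=0$ if $\hat\rho$ has rank less than $r$. When the rank is at least $r$, writing $\sigma^2=\sigma_Y^2+\theta_0^2\sigma_X^2$, we have
$$\bar S=\Gamma'\,\frac{\hat\beta_Y-\theta_0\hat\beta_X}{\sigma},\qquad\bar T=-\Gamma'\,\frac{\sigma_Y^2\hat\beta_X+\theta_0\sigma_X^2\hat\beta_Y}{\sigma\sigma_X\sigma_Y}.$$
The two fractions are uncorrelated normal vectors, each with covariance $\rho$. Therefore, under $\mathcal H_0$,
$$\bar S\mid(\text{panel},\bar T)\sim N(0,M).\tag{4}$$
Size control needs only upper bounds on $M$, and these hold far beyond the range of Theorem 1.

**Theorem 2 (size bounds).** *Under Assumptions 1–2 with $K=1$, and under $\mathcal H_0$,*
$$\mathbb P(\text{F-LM rejects})\le\alpha+C\Big(\frac{\kappa d}m\Big)^{1/2},$$
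$$\max\{\mathbb P(\text{F-AR rejects}),\ \mathbb P(\text{F-CLR rejects})\}\le\alpha+C\Big(\frac{\kappa(d+r^{3/2})}m\Big)^{1/15}.$$

The exponent $1/15$ has not been optimised. The next theorem shows that the growth conditions are optimal for F-CLR and F-LM.

For given $(m,r,d,\kappa)$, define the *size* of a test as the supremum of its null rejection probability over all $p$ and all models satisfying Assumptions 1–2 with $K=1$. Let $r$ and $d$ depend on $m$. We call the test *uniformly valid* if the limit superior of its size, as $m\to\infty$, is at most $\alpha$.

**Theorem 3 (necessary and sufficient conditions).** *Fix $\alpha\in(0,1)$ and $\kappa\ge6$, and let $2\le r\le\min(d,m/2)$.*

*(i) F-CLR is uniformly valid if and only if $d+r^{3/2}=o(m)$.*

*(ii) F-LM is uniformly valid if and only if $d=o(m)$.*

*(iii) F-AR is uniformly valid only if $r^{3/2}=o(m)$. This condition is sufficient when $d=o(m)$.*

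*The statements remain true if every variant is required to be a standardised $\mathrm{Binomial}(2,1/2)$ variable.*

The two conditions have different sources. Inverting an estimated covariance matrix can shift F-AR by an amount of order $r^2/m$, while its null standard deviation is of order $\sqrt r$. This effect of dimension is familiar from Hotelling's statistic (Bai and Saranadasa, 1996).

The condition on $d$ arises because the discarded variation can be larger in some individuals than in others. Such heteroskedasticity is known to bias principal components (Zhang et al., 2022). We show that it can make F-LM and F-CLR over-reject with just two factors, strong instruments and a wide eigenvalue gap.

When $r=1$ the three tests coincide, and no condition on $d$ is needed. Indeed, if $v_1$ is a leading unit eigenvector of $\rho$, then $M\le\lambda_1/v_1'\hat\rho v_1=1+O_P(m^{-1/2})$. Section C also covers a number of factors chosen from the panel, at the cost of a logarithmic factor.

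### 3.4 Tests calibrated on held-out individuals

When the conditions of Theorem 3 are in doubt, the critical values can be corrected by sample splitting and a Gaussian bootstrap. Set aside $k$ panel members, and compute $\Gamma$, $M$, $\bar S$, $\bar T$ and $B$ using the other $m-k$. Let $\hat M$ be the average of $\Gamma'z_iz_i'\Gamma$ over the held-out individuals. For $0\le\varepsilon<1$, define
$$\hat\pi_\varepsilon=\mathbb P_\xi\big(\xi'B^{1/2}\hat MB^{1/2}\xi\ge(1-\varepsilon)\bar S'B\bar S\big),\qquad\pi=\mathbb P_\xi\big(\xi'B^{1/2}MB^{1/2}\xi\ge\bar S'B\bar S\big),$$
where the probabilities are over $\xi$ alone. The first quantity can be computed from the data. By (4), the second is the exact conditional p-value that knowledge of $\rho$ would give for the same statistic.

**Theorem 4 (calibrated tests).** *Suppose that Assumption 1 holds with $K=1$, and that (2) holds. For each of the three tests, and for all $p$, $r$, $\rho$ and $\beta_X$:*

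*(i) under $\mathcal H_0$, $\ \mathbb P(\hat\pi_\varepsilon\le\alpha)\le\alpha+\exp\{-k\varepsilon^2/(2\kappa)\}$;*

*(ii) for every true value of $\theta$, $\ \mathbb E|\hat\pi_0-\pi|\le C(\kappa r/k)^{1/5}$.*

Part (i) gives size control whenever $k\varepsilon^2\to\infty$, with no condition on $r$ or $d$. If $r=o(m)$, we can choose $k$ with $r=o(k)$ and $k=o(m)$. By Part (ii), a vanishing fraction of the panel then recovers the exact p-value asymptotically, under the null and under every alternative.

## 4 Conclusion

Factor-based conditional tests do not need a factor model. With equal standard errors, F-CLR is uniformly valid exactly when the panel is large relative to both the effective dimension and the $3/2$ power of the number of factors. The number of variants plays no separate role, which is consistent with the simulation findings of Gkatzionis et al. (2023).

Some questions remain. We have not determined whether F-AR needs the condition on $d$. For unequal standard errors, Theorem 1 is sharp as a condition on $d$ alone, but it does not characterise all admissible pairs $(r,d)$. Theorems 2–4 assume an independent panel from the study population, standardised by population means and variances. Our bounds identify growth rates, and their constants are too large to certify a particular panel of a few hundred individuals.

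# Supplementary Material

## A Preparatory lemmata

### A.1 Notation and cited results

Write $\lambda=\lambda_r$, $\rho_+=\rho+\lambda I$ and $s_w^2=1+w^2(r-1)$. The abbreviation w.p.a.1 means "with probability approaching one". We use the following published results.

**(F1)** (Carbery and Wright, 2001.) A nonzero polynomial $f$ of degree at most two satisfies $\mathbb P(|f(\xi)|\le h(\mathbb Ef(\xi)^2)^{1/2})\le C\sqrt h$ for all $h>0$. Hence, for every nonzero symmetric matrix $N$ and every $x$,
$$\mathbb P(|\xi'N\xi-x|\le h\|N\|_F)\le C\sqrt h.$$

**(F2)** (Bai and Yin, 1993.) Let $A$ be $m\times r$, with i.i.d. entries from a fixed law with mean zero, variance one and finite fourth moment. If $r/m\to\gamma\in(0,1)$, the extreme eigenvalues of $A'A/m$ converge to $(1\pm\sqrt\gamma)^2$. By interlacing, all eigenvalues lie in $[1/20,3]$ w.p.a.1 if $r\le m/2$, and $\|A'A/m-I\|=o_P(1)$ if $r=o(m)$.

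**(F3)** (Davidson and Szarek, 2001.) For $p\le m$, all singular values of an $m\times p$ standard normal matrix are within $\sqrt p+x$ of $\sqrt m$, with probability at least $1-2e^{-x^2/2}$.

**(F4)** (Meckes, 2019, Chapter 5.) A function on $SO(r)$ that is $L$-Lipschitz in Frobenius norm has variance at most $CL^2/r$ under Haar measure.

### A.2 The largest eigenvalue of $M$

The first lemma is a version of the lower-tail bounds of Oliveira (2016) and Zhivotovskiy (2021). We repeat their variational argument under our moment condition.

**Lemma 1.** *Let $y_1,\dots,y_m$ be independent copies of $y$, where $\mathbb E(v'y)^4\le\kappa$ for unit $v$ and $\mathbb E\|y\|^4\le\kappa d^2$. For $x>0$, with probability at least $1-2e^{-x}$,*
$$\frac1m\sum_iy_iy_i'\succeq\mathbb E[yy']-8\sqrt{\kappa(d+x)/m}\;I .$$

*Proof.* Put $L=d\sqrt{\kappa m/x}$ and $\bar y=y\,1\{\|y\|^2\le L\}$. By the Cauchy–Schwarz and Markov inequalities,
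$$\|\mathbb E[yy']-\mathbb E[\bar y\bar y']\|\le\kappa d/L=\sqrt{\kappa x/m}.$$
Let $\Delta=\mathbb E[\bar y\bar y']-m^{-1}\sum_i\bar y_i\bar y_i'$. By Bernstein's inequality, with probability at least $1-e^{-x}$,
$$-\operatorname{tr}\Delta\le\sqrt{2\kappa d^2x/m}+Lx/(3m)\le2d\sqrt{\kappa x/m}.$$

Let $\psi(u)=\mathbb E(u'y)^4$ and $s=\sqrt{(d+x)/(5\kappa m)}$. Since $e^{-a}\le1-a+a^2/2$ for $a\ge0$, each fixed $u$ satisfies
$$\mathbb E\exp\{sm\,u'\Delta u-s^2m\,\psi(u)/2\}\le1.$$
By Markov's inequality, the integral of this exponential over $u\sim N(0,I/d)$ is at most $e^x$, with probability at least $1-e^{-x}$.

For a unit vector $v$, the law $N(v,I/d)$ has Kullback–Leibler divergence $d/2$ from $N(0,I/d)$. The mean of $\psi$ under $N(v,I/d)$ is
$$\mathbb E\big[(v'y)^4+6(v'y)^2\|y\|^2/d+3\|y\|^4/d^2\big]\le10\kappa .$$
The Donsker–Varadhan inequality therefore gives, simultaneously for all unit $v$,
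$$v'\Delta v+\frac{\operatorname{tr}\Delta}d\le5\kappa s+\frac{d/2+x}{sm}\le2\sqrt5\,\sqrt{\kappa(d+x)/m}.$$
Adding the three bounds proves the lemma, since $1+2+2\sqrt5<8$. $\square$

**Lemma 2.** *Let $A\succeq\rho-\epsilon\rho_+$, where $0\le\epsilon\le1/4$. Then the $r$-th largest eigenvalue of $A$ is at least $(1-2\epsilon)\lambda$. Every $v$ in the span of $r$ leading eigenvectors of $A$ satisfies*
$$v'\rho v\le\frac{v'Av}{1-2\epsilon},\qquad v'\rho_+v\le4\,v'Av .$$

*Proof.* The eigenvalue bound follows from $A\succeq(1-\epsilon)\rho-\epsilon\lambda I$. It gives $\lambda\|v\|^2\le v'Av/(1-2\epsilon)$. Hence
$$(1-\epsilon)v'\rho v\le v'Av+\epsilon\lambda\|v\|^2\le\frac{1-\epsilon}{1-2\epsilon}\,v'Av.$$
The last claim follows by adding the bounds on $v'\rho v$ and $\lambda\|v\|^2$. $\square$

### A.3 The trace of $M$

Lemmas 1 and 2 give only $\operatorname{tr}M\le r+O_P(r\sqrt{d/m})$. The next lemma removes $d$ from the error term. Let $c_0=2^{-11}$.

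**Lemma 3.** *Suppose that Assumption 2 holds and $\kappa d\le c_0m$. For $0<\delta\le1/4$,*
$$\mathbb P(\operatorname{tr}M>r+2\delta\sqrt r)\le8\exp\Big(-\frac{c_0\delta^3m}{2\kappa r^{3/2}}\Big).$$

*Proof.* Set
$$q=\delta/\sqrt r,\qquad A=c_0\delta m/(\kappa r^{3/2}),\qquad a=\lfloor A\rfloor .$$
The bound exceeds one if $a=0$, so assume $a\ge1$.

*Step 1: thinning the panel.* Form a set $J\subset\{1,\dots,m\}$ by including each index with probability $q$, independently of the other indices and of the panel. Put
$$\rho_J=\frac1m\sum_{i\notin J}z_iz_i'+q\rho .$$
Let $\mathcal G=\{\hat\rho\succeq\rho-\rho_+/4\}$ and $\mathcal G_J=\{\rho_J\succeq\rho-\rho_+/4\}$. Apply Lemma 1 with $x=c_0m/\kappa$, first to $\rho_+^{-1/2}z_i$ and then to $1\{i\notin J\}\rho_+^{-1/2}z_i$. This shows that each event fails with probability at most $2e^{-c_0m/\kappa}$.

On $\mathcal G$, Lemma 2 gives $\|M\|\le2$, and we define
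$$R_J=\frac{\det(\hat\Lambda'\rho_J\hat\Lambda)}{\det(\hat\Lambda'\hat\rho\hat\Lambda)}.$$
Each indicator $1\{i\notin J\}$ multiplies a matrix of rank at most one. The numerator is therefore affine in each indicator, and its expectation is found by replacing the indicators by their means. (This identity also underlies the determinantal averaging of Dereziński and Mahoney, 2019.) Thus, on $\mathcal G$,
$$\mathbb E[R_J\mid\text{panel}]=\det\{(1-q)I+qM\},\qquad0\le R_J\le\det(I+qM)\le e^{2qr}.\tag{S.1}$$

*Step 2: exchanging the two eigenspaces.* Let $V$ contain $r$ orthonormal leading eigenvectors of $\rho_J$. On $\mathcal G_J$, put $\Gamma_J=V(V'\rho_JV)^{-1/2}$. Lemma 2 gives $\Gamma_J'\rho\Gamma_J\preceq2I$ and $\Gamma_J'\rho_+\Gamma_J\preceq4I$. Since $q\le1/4$,
$$W:=\Gamma_J'\hat\rho\,\Gamma_J=I-q\,\Gamma_J'\rho\Gamma_J+\frac1m\sum_{i\in J}\Gamma_J'z_iz_i'\Gamma_J\succeq I/2 .$$
By interlacing, leading eigenvectors maximise the determinant of the compression of a positive semidefinite matrix to $r$ dimensions. We apply this to both $\rho_J$ and $\hat\rho$. On $\mathcal G\cap\mathcal G_J$ it gives
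$$R_J\le\frac{\det(V'\rho_JV)}{\det(V'\hat\rho V)}=\frac1{\det W}.\tag{S.2}$$
Given $J$, the vectors $z_i$ with $i\in J$ are independent of $\Gamma_J$ and $\mathcal G_J$.

*Step 3: a negative moment of $\det W$.* Let $\zeta_1,\dots,\zeta_{2a}$ be independent $N(0,I_r)$ vectors. Put $N=2ar$ and $\chi=\sum_l\|\zeta_l\|^2\sim\chi^2_N$. The Gaussian integral gives
$$(\det W)^{-a}=\mathbb E_\zeta\exp\Big\{-\frac12\sum_l\zeta_l'(W-I)\zeta_l\Big\}=\mathbb E_\zeta\exp\Big\{qm\mu-\sum_{i\in J}U_i\Big\},$$
where
$$U_i=\frac1{2m}\sum_l(\zeta_l'\Gamma_J'z_i)^2,\qquad\mu=\frac1{2m}\sum_l\zeta_l'\Gamma_J'\rho\Gamma_J\zeta_l\le\frac\chi m .$$
Condition on $J$, on $(z_i)_{i\notin J}$ and on the $\zeta_l$. The $U_i$ with $i\in J$ are then independent and nonnegative, with mean $\mu$. Assumption 2(ii), the bound $\Gamma_J'\rho_+\Gamma_J\preceq4I$ and Minkowski's inequality give $\mathbb EU_i^2\le4\kappa\chi^2/m^2$.

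The exponent is always at most $q\chi\le\chi/4$. The event $\{\chi>8N\}$ therefore contributes at most
$$e^{-N}\,\mathbb Ee^{3\chi/8}=(2/e)^N\le1.$$

For the event $\{\chi\le8N\}$, put $\mu_0=16ar/m$ and $b=2\kappa\mu_0^2$. Our choice of $a$ ensures that $b\le\mu_0\le1/2$. On this event $0\le\mu\le\mu_0$ and $\mathbb Ee^{-U_i}\le e^{-\mu+b}$. The conditional expectation of the exponential is thus at most
$$e^{(qm-|J|)\mu+|J|b}\le e^{|J|b}+e^{(qm-|J|)\mu_0+|J|b}.$$
For $|u|\le1$ we have $\mathbb Ee^{u|J|}\le\exp\{qm(u+u^2)\}$. Taking $u=b$ and $u=b-\mu_0$ shows that each term on the right has expectation at most $e^{2qmb}$. Moreover,
$$2qmb=2^{10}\kappa\delta a^2r^{3/2}/m\le a\delta^2/2.$$
Hence
$$\mathbb E[(\det W)^{-a};\mathcal G_J]\le1+2e^{a\delta^2/2}.\tag{S.3}$$

*Step 4: conclusion.* Note that $2aqr\le c_0m/\kappa$. By Jensen's inequality and (S.1)–(S.3),
$$\mathbb E\big[\det\{(1-q)I+qM\}^a;\mathcal G\big]\le\mathbb E[R_J^a;\mathcal G]\le1+2e^{a\delta^2/2}+2e^{2aqr-c_0m/\kappa}\le5e^{a\delta^2/2}.$$
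On $\mathcal G$ we have $\|M-I\|\le1$. Also, $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. So if $\mathcal G$ holds and $\operatorname{tr}M>r+2\delta\sqrt r$, then
$$\log\det\{(1-q)I+qM\}\ge2q\delta\sqrt r-q^2r=\delta^2 .$$
By Markov's inequality, this event has probability at most $5e^{-a\delta^2/2}\le6e^{-A\delta^2/2}$. Finally, $\mathbb P(\mathcal G^c)\le2e^{-A\delta^2/2}$. $\square$

### A.4 Comparison of quadratic forms

Let $S\sim N(0,M)$ for a fixed matrix $M$ with eigenvalues $\mu_1\ge\dots\ge\mu_r\ge0$. Let $B$ be as in (3), for a fixed unit vector $t$ and $w\in[0,1]$. Then $S'BS$ is distributed as $\sum_j\nu_j\xi_j^2$, where $\nu_1\ge\dots\ge\nu_r$ are the eigenvalues of $M^{1/2}BM^{1/2}$. This matrix is a positive semidefinite rank-one update of $wM$, and $tt'\preceq B\preceq I$. Hence
$$t'Mt\le\nu_1\le\mu_1,\qquad w\mu_j\le\nu_j\le w\mu_{j-1}\quad(j\ge2).\tag{S.4}$$

**Lemma 4.** *If $\|M\|\le1+\delta$ and $\operatorname{tr}M\le r+\delta\sqrt r$, with $0\le\delta\le1$, then for every $c$,*
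$$\mathbb P(S'BS>c)\le\mathbb P(Q_w>c)+C\delta^{1/5}.$$

*Proof.* The case $\delta=0$ is immediate from (S.4), so let $\delta>0$. We have
$$\sum_{j<r}(\mu_j-1)\le\min(\delta r,\,1+\delta\sqrt r)\le2\sqrt{\delta r}.$$
If this sum is negative, increase its terms until it is zero, keeping each at most $\delta$. In either case we obtain numbers $e_j\in[-1,\delta]$ with $e_j\ge\mu_j-1$ and $0\le\sum_{j<r}e_j\le2\sqrt{\delta r}$. Since their sum is nonnegative, $\sum e_j^2\le\sum|e_j|\le2\delta r$.

By (S.4), $\sum_j\nu_j\xi_j^2\le Q_w+U$, where $U=\delta\xi_1^2+w\sum_{j<r}e_j\xi_{j+1}^2$. Also,
$$\mathbb EU^2=\Big(\delta+w\sum e_j\Big)^2+2\delta^2+2w^2\sum e_j^2\le C\delta s_w^2 .$$
By (F1) and Markov's inequality,
$$\mathbb P(Q_w+U>c)-\mathbb P(Q_w>c)\le\mathbb P(|Q_w-c|\le hs_w)+\mathbb P(|U|>hs_w)\le C\sqrt h+C\delta/h^2.$$
Take $h=\delta^{2/5}$. $\square$

## B Proof of Theorem 1: null distributions

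Let $\Omega_X$, $\Omega_Y$ and $\Omega$ be defined like $\hat\Omega_X$, $\hat\Omega_Y$ and $\hat\Omega$, with the same $\hat\Lambda$ but with $\rho$ in place of $\hat\rho$.

### B.1 The upper bound

Let $\eta=\|\rho_+^{-1/2}(\hat\rho-\rho)\rho_+^{-1/2}\|_F$. Then $\mathbb E\eta^2\le\mathbb E\|\tilde Z\|^4/m\le\kappa d^2/m$.

Given the panel, $\hat\Lambda'\hat\beta_X$ and $\hat\Lambda'\hat\beta_Y$ are independent normal vectors with covariances $\Omega_X$ and $\Omega_Y$. Define a comparison law by keeping their means and changing their covariances to $\hat\Omega_X$ and $\hat\Omega_Y$. Under that law, $\bar S\sim N(0,I_r)$ is independent of $\bar T$. When $\hat\rho$ has rank less than $r$, use any comparison law with this property. It suffices to bound the conditional total variation distance by $8K^2\eta$. We may therefore assume that $\eta\le1/(8K^2)$.

By Lemma 2, the $r$-th eigenvalue of $\hat\rho$ is at least $\lambda/2$. Also, $\rho_+\preceq\frac43(\hat\rho+\lambda I)$. Let $v\ne0$ lie in the span of $\hat\Lambda$, and put $u=D_Xv$. Then
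$$u'\hat\rho u\ge\frac\lambda2\|\hat\Lambda'u\|^2\ge\frac\lambda2\,\frac{(v'D_Xv)^2}{\|v\|^2}\ge\frac{\lambda\|u\|^2}{2K^2}.$$
It follows that $u'\rho_+u\le\frac43(1+2K^2)u'\hat\rho u\le4K^2u'\hat\rho u$. Thus $\|\rho_+^{1/2}D_X\hat\Lambda\hat\Omega_X^{-1/2}\|^2\le4K^2$, and
$$\|\hat\Omega_X^{-1/2}\Omega_X\hat\Omega_X^{-1/2}-I\|_F\le4K^2\eta\le1/2 .$$
The same bound holds for $Y$.

If $\|\Delta\|\le1/2$, the Kullback–Leibler divergence of $N(0,I+\Delta)$ from $N(0,I)$ is at most $\|\Delta\|_F^2/2$. By Pinsker's inequality, the conditional distance is at most $4K^2\eta$. This proves Part (i). $\square$

*Two extensions.* The argument gives the bound $8K^2\mathbb E\eta$ for any positive semidefinite estimate computed from the panel. For the ordinary sample correlation matrix, bounded $\mathbb EZ_j^4$ give entrywise mean squared errors of order $1/m$. The bound is then $O(K^2p/(\lambda_r\sqrt m))$.

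Suppose instead that the panel overlaps the association studies. Suppose also that, given all genotypes, Assumption 1 holds with each study's own sample second-moment matrix in place of $\rho$. Add the corresponding two errors to $\eta$. The same proof gives Part (i) with $m^{-1/2}$ replaced by $m^{-1/2}+n_X^{-1/2}+n_Y^{-1/2}$, where $n_X$ and $n_Y$ are the study sizes.

### B.2 Sharpness

Take $p=2r$, $Z\sim N(0,I_p)$, $\beta_X=0$, $\theta_0=1$ and $D_X=I$. Let $D_Y=I+\Pi$, where $\Pi$ projects onto the first $r$ coordinates. Put $\mathcal E=\hat\rho-I$ and $\epsilon=\|\mathcal E\|$. By (F3), $\epsilon\le3\sqrt{p/m}$ w.p.a.1, so $r\epsilon^2=O_P(1)$.

Here $\Omega_X=I$, $I\preceq\Omega_Y\preceq4I$ and $\Omega=I+\Omega_Y$. Given the panel, $(\bar S,\bar T)$ is centred normal, with covariance $I_{2r}+O(\epsilon)$ in operator norm. Let $\mu=r^{-1/2}\mathbb E[\bar Q_{ST}\mid\text{panel}]$, so that $\mu=O(\epsilon\sqrt r)=O_P(1)$. Whiten $(\bar S,\bar T)$ to a standard normal pair $(\xi,\xi^*)$, which is independent of the panel. Then
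$$\bar Q_{ST}=\xi'\xi^*+\mu\sqrt r+O_P(\epsilon\sqrt r),\qquad\bar Q_T=r(1+o_P(1)).$$
Hence $\text{F-LM}=(r^{-1/2}\xi'\xi^*+\mu)^2+o_P(1)$. Since $r^{-1/2}\xi'\xi^*$ is asymptotically standard normal, it remains to bound $|\mu|$ away from zero w.p.a.1.

Write $\Delta_X=\hat\Omega_X-I$ and $\Delta_Y=\hat\Omega_Y-\Omega_Y$. The conditional covariance of $\hat G-\hat\Omega_X\hat\Omega^{-1}\hat g$ with $\hat g$ is
$$I-\hat\Omega_X\hat\Omega^{-1}\Omega=\Omega^{-1}(\Delta_Y-\Omega_Y\Delta_X)+O(\epsilon^2).$$
Put $W=\Omega_Y^{-1/2}\Omega^{-1}\succeq I/10$. Multiplying by the two normalising matrices and taking the trace gives
$$\mu\sqrt r=\operatorname{tr}(\mathcal E\,\Xi)+O(r\epsilon^2),\qquad\Xi=D_Y\hat\Lambda W\hat\Lambda'D_Y-\hat\Lambda W\Omega_Y\hat\Lambda'.$$
The matrix $\Xi$ has bounded norm and zero trace. It depends on $\hat\Lambda$ only through $P=\hat\Lambda\hat\Lambda'$.

Let $\bar e_1$ and $\bar e_2$ be the averages of the largest $r$ and the smallest $r$ eigenvalues of $\mathcal E$. Given $P$ and the eigenvalues, the eigenvectors are Haar distributed within the ranges of $P$ and $I-P$. By (F4), $\operatorname{tr}(\mathcal E\Xi)$ has conditional variance $O(\epsilon^2)$. Its conditional mean is
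$$-(\bar e_1-\bar e_2)\operatorname{tr}\{(I-P)\Xi\}.$$
We bound the two factors in turn.

First,
$$\operatorname{tr}\{(I-P)\Xi\}\ge\tfrac1{10}\|(I-P)\Pi P\|_F^2=\tfrac1{10}\sum_{j\le r<l}P_{jl}^2 .$$
The projection $P$ is uniformly distributed, and $\sum_{l\ne j}P_{jl}^2=P_{jj}(1-P_{jj})$ has mean tending to $1/4$. By symmetry, the last sum in the display has mean $(1+o(1))r/8$. By (F4), its variance is $O(1)$.

Second, $r(\bar e_1-\bar e_2)$ is the sum of the absolute deviations of the eigenvalues from their median. Each deviation is at most $2\epsilon$, so
$$r(\bar e_1-\bar e_2)\ge\frac{\operatorname{tr}\mathcal E^2-(\operatorname{tr}\mathcal E)^2/p}{2\epsilon}.$$
Entries of $\mathcal E$ with disjoint indices are independent, and each has fourth moment $O(m^{-2})$. Chebyshev's inequality gives $\operatorname{tr}\mathcal E^2=(1+o_P(1))p^2/m$ and $\operatorname{tr}\mathcal E=o_P(1)$. Thus $\bar e_1-\bar e_2\ge\frac27\sqrt{p/m}$ w.p.a.1.

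Together these bounds give $|\mu|\ge c_1\tau$ w.p.a.1, for an absolute constant $c_1>0$. $\square$

## C Proof of Theorem 2: size bounds

We may assume that $\kappa d\le c_0m$, since otherwise the bounds hold for a large enough $C$. Define
$$\delta_1=\min\{1,(\|M\|-1)_+\},\qquad\delta_2=\min\{1,(\operatorname{tr}M-r)_+/\sqrt r\}.$$
Since $(1-2\epsilon)^{-1}\le1+4\epsilon$ for $\epsilon\le1/4$, Lemmas 1 and 2 give
$$\mathbb P\big(\delta_1>32\sqrt{\kappa(d+x)/m}\big)\le2e^{-x}\quad\text{for all }x>0.$$
Lemma 3 with $\delta=u/4$ bounds $\mathbb P(\delta_2>u)$ for $0<u\le1$. Integrating the two tails,
$$\mathbb E\delta_1\le C(\kappa d/m)^{1/2},\qquad\mathbb E\delta_2\le C(\kappa r^{3/2}/m)^{1/3}.$$

Condition on the panel and $\bar T$. By (4), F-LM is distributed as $(t'Mt)\chi_1^2$. The density of $\log\chi_1^2$ is less than one, so its conditional rejection probability is at most $\alpha+\delta_1$.

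For the other two tests, (3), (4) and Lemma 4 bound the conditional rejection probability by $\alpha+C\max(\delta_1,\delta_2)^{1/5}$. This bound is trivially true when the maximum equals one. Taking expectations and using Jensen's inequality completes the proof. $\square$

*Choosing the number of factors.* The proofs of Lemmas 2 and 3 also apply to the leading $r'$ eigenvectors for any $r'\le r$, with the same $\rho_+$. Fix $\kappa$, and suppose that $d+r^{3/2}\log(2r)=o(m)$. A union bound over $r'$ then shows that all three tests control asymptotic size for any choice $\hat r\le r$ based on the panel.

## D Proof of Theorem 3: necessary conditions

Sufficiency follows from Theorem 2. For necessity, pass to a subsequence along which the relevant ratio is bounded away from zero and $r/m$ converges.

- Section D.1 treats F-AR and F-CLR when $r^{3/2}/m$ is bounded away from zero. It also treats F-LM when $\lim r/m>0$.
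- Section D.2 treats F-LM and F-CLR when $r/m\to0$ and $d/m$ is bounded away from zero.

These cases are exhaustive. In both sections, $\theta_0=0$ and $\sigma_X=\sigma_Y=1$. The variables $f_1,\dots,f_r$ are independent standardised $\mathrm{Binomial}(2,1/2)$ variables. They take the values $-\sqrt2,0,\sqrt2$ with probabilities $1/4,1/2,1/4$.

### D.1 Too many factors

Suppose that $r^{3/2}/m\ge c_1>0$. Take $p=r$, $Z=(f_1,\dots,f_r)'$ and $\beta_X=0$. Then $\rho=I$, and (2) holds with $\kappa=3$. A common rotation of $\bar S$ and $\bar T$ leaves the statistics unchanged. We may therefore take $M=\hat\rho^{-1}$ and $\bar T=M^{1/2}T$, with $T\sim N(0,I_r)$ independent of the panel.

Let $\mathcal E=\hat\rho-I$ and $b=\operatorname{tr}M-r$. As in Section B.2, $\operatorname{tr}\mathcal E^2$ has mean $r^2/m$ and variance $O(r^3/m^2)$. Also, $\operatorname{tr}\mathcal E=O_P(1)$. The identity $M=I-\mathcal E+\mathcal E^2M$ and (F2) show that, w.p.a.1,
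$$b\ge\frac{r^2}{4m}\ge\frac{c_1\sqrt r}4,\qquad\|M\|\le20,\qquad\|M-I\|_F^2\le Cb.\tag{S.5}$$
Consequently $\bar Q_T=r+b+O_P(\sqrt r)$. By the Cauchy–Schwarz inequality,
$$t'Mt=\frac{T'M^2T}{T'MT}\ge\frac{T'MT}{T'T}\ge1+\frac r{4m}-o_P(1).$$
If $\lim r/m>0$, this and (4) prove that F-LM over-rejects.

For the other tests, (S.5) gives $\sum_{j\ge2}(\mu_j-1)\xi_j^2=b(1+o_P(1))$. By (S.4), the statistic in (3) has the conditional law of a variable that is at least
$$Q_w+wb/2-o_P(1).\tag{S.6}$$
We claim that, for some $h>0$ and all large $m$, we have $wb/2\ge hs_w$ with probability at least $1/2$. For F-AR this follows from (S.5).

For F-CLR, we first show that $w(|\bar Q_T-r|+\sqrt r)$ has a positive lower bound depending only on $\alpha$. If not, it tends to zero along some deterministic sequence of values of $(r,\bar Q_T)$. Along that sequence,
$$c-wr=\frac{w(\bar Q_T-r)+w^2r}{1-w}\to0,\qquad Q_w-wr=\xi_1^2+o_P(1).$$
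This gives $\alpha=\mathbb P(Q_w>c)\to1$, a contradiction.

Now $|\bar Q_T-r|+\sqrt r=O_P(b)$. Hence $wb$ exceeds a positive constant with probability at least $3/4$ for large $m$. Moreover, $wb\ge c_1w\sqrt r/4$ w.p.a.1, and $s_w\le1+w\sqrt r$. The claim follows.

Finally, consider any deterministic sequence of weights $w$, with $r\to\infty$. Along a subsequence, $1/s_w\to a\in[0,1]$, and
$$\frac{Q_w-\mathbb EQ_w}{s_w}\ \xrightarrow{D}\ a(\xi_1^2-1)+\sqrt{2(1-a^2)}\,\xi_2 .$$
The limiting distribution function is continuous and strictly increasing on its support, which is an interval. Hence there is $\eta>0$ such that $\mathbb P(Q_w>c-hs_w)\ge\alpha+\eta$ for all $w$ and all large $r$.

By (F1), the $o_P(1)$ term in (S.6) changes probabilities by $o(1)$. Since $b\ge0$ w.p.a.1, the rejection probability is at least $\alpha+\eta/2-o(1)$.

### D.2 Too much discarded variation

Suppose that $r\ge2$, $r/m\to0$ and $d\ge c_1m$. Fix a small $\gamma$ with $0<\gamma<\min(c_1,1/2)$.

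*The variants.* Let $H\in\{0,1\}$ satisfy
$$\mathbb P(H=1\mid f)=\tfrac12+\tfrac14f_1f_r .$$
Then $\mathbb EH=\mathbb E[Hf_r^2]=1/2$ and $\mathbb E[Hf_1f_r]=1/4$. Let $e_1,e_2,\dots$ be independent random signs, independent of $(f,H)$. For integers $L,p_0\ge2$, let $Z$ consist of:

- $Lp_0$ copies of each of $f_1,\dots,f_{r-1}$;
- $p_0$ copies of $f_r$;
- the variants $\sqrt2\,He_l$, for $l\le\lfloor\gamma mp_0/2\rfloor$.

Every variant is a standardised $\mathrm{Binomial}(2,1/2)$ variable. The nonzero eigenvalues of $\rho$ are $Lp_0$, $p_0$ and $1$, with multiplicities $r-1$, $1$ and $\lfloor\gamma mp_0/2\rfloor$. Assumption 2(i) holds for large $m$, because $r+\gamma m/2\le d$. Condition (2) holds with $\kappa=6$, because
$$\mathbb E(u'f+\sqrt2Hv'e)^4\le3\|u\|^4+12\|u\|^2\|v\|^2+6\|v\|^4\le6(\|u\|^2+\|v\|^2)^2.$$

Let $(a_1,a_2)=(4,-1)/\sqrt{17}$ and $\beta=\mathbb E[Z(a_1f_1+a_2f_r)]$. We take $\beta_X=s\beta$ with $s$ large. The variable $a_1f_1+a_2f_r$ has variance one, so the Cauchy–Schwarz inequality gives
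$$t'Mt\ge(t'\Gamma'\beta)^2.\tag{S.7}$$
If $\Gamma'\beta\ne0$, the right side tends to $\|\Gamma'\beta\|^2$ as $s\to\infty$. We compute this norm by taking three limits in turn.

*The limit $p_0\to\infty$.* Let $\Phi$ be the $m\times(r-1)$ matrix of panel values of $f_1,\dots,f_{r-1}$, divided by $\sqrt m$. Let $\phi$ be its first column, and let $g$ be the corresponding vector for $f_r$. Put $\mathbf H=\operatorname{diag}(H_1,\dots,H_m)$ and $A=gg'+\gamma\mathbf H$.

By (F2), the Gram matrix of $(\Phi,g)$ is $I_r+o_P(1)$ in operator norm. We work on the event that it is within $1/10$ of $I_r$.

Let $\mathbf z$ be the $m\times p$ panel matrix. Let $(\ell_j,u_j)$ be the ordered eigenvalues and unit eigenvectors of $\mathbf z\mathbf z'/(mp_0)$. The $j$-th column of $\Gamma$ is $\mathbf z'u_j/(\sqrt m\,p_0\ell_j)$, and $\mathbf z\beta=\sqrt m\,p_0(La_1\phi+a_2g)$. Therefore
$$\|\Gamma'\beta\|^2=\sum_{j\le r}\ell_j^{-2}\{u_j'(La_1\phi+a_2g)\}^2.\tag{S.8}$$
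For fixed $m$ and $L$, the law of large numbers gives $\mathbf z\mathbf z'/(mp_0)\to L\Phi\Phi'+A$. The $r$-th eigenvalue of this limit is at least $9/10$, and the next is at most $\gamma$. So (S.8) converges to the same expression in the eigenpairs of $L\Phi\Phi'+A$, which we again denote by $(\ell_j,u_j)$.

*The limit $L\to\infty$.* Let $\psi$ be the first column of $\Phi(\Phi'\Phi)^{-1}$. Let $\Pi$ project onto the orthogonal complement of the columns of $\Phi$. The terms of (S.8) with $j<r$ have a sum tending to $a_1^2\|(\Phi\Phi')^+\phi\|^2=a_1^2\|\psi\|^2$.

The pair $(\ell_r,u_r)$ tends, up to sign, to the leading eigenpair $(\ell,u)$ of $\Pi A\Pi$. This eigenvalue is simple, since $\|\Pi g\|^2\ge9/10>\gamma$. Multiplying the eigenvalue equation for $u_r$ by $\psi'$ gives
$$L\phi'u_r+\psi'Au_r=\ell_r\psi'u_r\to0 .$$
Thus (S.8) tends to
$$a_1^2\|\psi\|^2+\ell^{-2}(a_2\,g'u-a_1\psi'Au)^2.\tag{S.9}$$

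*The limit $m\to\infty$.* Convergence of the Gram matrix shows that $\|\psi-\phi\|$, $\|\Pi g-g\|$ and $\phi'g$ are $o_P(1)$, and that $\|\phi\|$ and $\|g\|$ tend to one. By the law of large numbers, $g'\mathbf Hg\to1/2$ and $\phi'\mathbf Hg\to1/4$ in probability.

The matrix $\Pi A\Pi$ differs from the rank-one matrix $\Pi gg'\Pi$ by at most $\gamma$ in norm. First-order perturbation theory gives $\|u-g\|=O(\gamma)+o_P(1)$ for a suitable sign of $u$. Up to errors $O(\gamma^2)+o_P(1)$ with absolute constants, it also gives
$$\ell=1+\gamma/2,\qquad g'u=1,\qquad\psi'Au=\gamma/4 .$$
To the same accuracy, (S.9) equals
$$1-\gamma a_2^2-\gamma a_1a_2/2=1+\gamma/17.$$

*Conclusion.* Fix $\gamma$ so small that (S.9) exceeds $1+\gamma/18$ w.p.a.1. For each $m$, choose first $L$, then $p_0$, then $s$ sufficiently large. By (S.7), we can arrange that $t'Mt\ge1+\gamma/20$ w.p.a.1.

For fixed $r$, the F-CLR critical value tends to the quantile $\chi^2_{1,1-\alpha}$ as $\bar Q_T\to\infty$, because $w\to0$. Increasing $s$ if necessary, we can also arrange that this critical value is $\chi^2_{1,1-\alpha}+o_P(1)$. Since $\bar S'B\bar S\ge\text{F-LM}$, both tests reject with probability at least
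$$\mathbb P\{(1+\gamma/20)\chi_1^2>\chi^2_{1,1-\alpha}\}-o(1).$$
The limit of this bound exceeds $\alpha$. $\square$

## E Proof of Theorem 4: calibrated tests

Condition on $\bar T$ and on the $m-k$ individuals used to form $\Gamma$. If $\Gamma=0$, both p-values equal one. Otherwise the columns of $\Gamma$ lie in the range of $\rho$ almost surely, so $M$ is positive definite. Put
$$N=B^{1/2}MB^{1/2},\qquad Q=\xi'N\xi,\qquad\hat Q=\xi'B^{1/2}\hat MB^{1/2}\xi,$$
with the same $\xi$ in both forms. Given $\xi$, the variable $\hat Q$ is an average of $k$ independent nonnegative variables. Each has mean $Q$ and, by (2), second moment at most $\kappa Q^2$. Therefore
$$\mathbb P\{\hat Q<(1-\varepsilon)Q\}\le e^{-k\varepsilon^2/(2\kappa)},\qquad\mathbb E(\hat Q-Q)^2\le\frac{\kappa\,\mathbb EQ^2}k\le\frac{3\kappa r\|N\|_F^2}k.\tag{S.10}$$
The first bound follows from Chernoff's method and the inequality $e^{-a}\le1-a+a^2/2$ for $a\ge0$.

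For Part (i), let $\hat F(x)=\mathbb P_\xi(\hat Q\ge x)$. By (4), under $\mathcal H_0$ the statistic $\bar S'B\bar S$ has the law of $Q$ and is independent of the held-out individuals. Since $\hat F$ is nonincreasing,
$$\mathbb P(\hat\pi_\varepsilon\le\alpha)=\mathbb P\{\hat F((1-\varepsilon)Q)\le\alpha\}\le\mathbb P\{\hat F(\hat Q)\le\alpha\}+\mathbb P\{\hat Q<(1-\varepsilon)Q\}.$$
The first term on the right is at most $\alpha$, and (S.10) bounds the second.

For Part (ii), condition also on $x=\bar S'B\bar S$. This variable is independent of the held-out individuals for every $\theta$. By (F1) and (S.10),
$$\mathbb E|\hat\pi_0-\pi|\le\mathbb P(|Q-x|\le|\hat Q-Q|)\le C\sqrt h+\frac{3\kappa r}{kh^2}.$$
Take $h=(\kappa r/k)^{2/5}$. $\square$
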